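\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\cN}{{\cal N}}
\newcommand{\dist}{\mathop{\rm dist}}
\begin{document}

\begin{center}
{\Large\bf Nonlinear fits for the Anderson transition.\\[1mm]
How many minima are there?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{135mm}
{\large\bf Abstract}\\
We solve the problem of many minima raised in cond-mat/0106357, for Gaussian
errors and real exponents in a bounded interval. If a sum of $k$ powers is
adequate to the true function, the mean number of stationary points of
$\chi^2$ is bounded independently of $k$, of the number of data points and of
the noise level. With $r$ redundant terms the bound falls as
$\exp(-c\,r^2\ln r)$, and this order is exact. The ambiguity of long fits comes
from the flatness of $\chi^2$. Exponentially many minima can appear if
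infinite amplitudes are admitted.
\end{minipage}
\end{center}

\vspace{8mm}

Suslov \cite{1} objected to the accuracy quoted for the critical exponent $\nu$
of the Anderson transition \cite{4}. In his view, a fit with corrections to
scaling has a multitude of minima, like a spin glass. Slevin and Ohtsuki
\cite{2} rejected this picture, and Suslov answered with a heuristic argument
(Sec.~5 of \cite{3}). Here we replace that argument by a rigorous count.

\vspace{5mm}

1. In the procedure of \cite{1,3}, one extracts from the raw data a function
$f(L)$, which behaves as $L^{1/\nu}$ for large system size $L$. Unknown power
corrections lead to the fit
$$
g(L)=\sum_{i=1}^k A_iL^{\alpha_i},\qquad
\alpha_1>\dots>\alpha_k,\qquad A_i\ne0, \eqno(1)
$$
with $\alpha_1=1/\nu$. The author of \cite{3} observes that for large $k$ any
set of exponents gives an acceptable $\chi^2$. He infers that a local minimum
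lies near any such set, so that $\alpha_1$ is arbitrary. We shall see that the
inference about minima is wrong, although the ambiguity is real.

In the variable $\ln L$, Eq.~(1) is a sum of exponentials. Its best fit need not
be unique \cite{5}. The general bounds grow with the size of the problem: these
are the bound $k!$ for local best approximations in the uniform norm \cite{6},
and the counts of complex stationary points in the related Hankel problem
\cite{7}. Uniqueness theorems for related problems without noise are found in
\cite{8}. The recent results \cite{9} allow noise but are local.

Closest to our subject are the papers of Transtrum, Machta and Sethna
\cite{10}. From numerical experience and geometrical arguments, they concluded
that such fits have few minima and that redundant parameters run off to
infinity. The thinness of the set of fitting curves, which underlies their
picture, was proved in \cite{11}. We know of no earlier bound on the number of
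minima for noisy data which is uniform in $k$.

\vspace{5mm}

2. Let the data be $y_j=f(L_j)+\sigma_j\xi_j$, where $L_1<\dots<L_n$, the
$\sigma_j>0$ are arbitrary, and the $\xi_j$ are independent standard Gaussian
variables. Put
$$
\langle u,v\rangle=\sum_j u_jv_j/\sigma_j^2,\qquad \chi^2=\|y-g\|^2 .
$$
The exponents belong to a closed interval $I$ of length $D$. The amplitudes
are unrestricted in sign and size. Introduce
$$
h=\tfrac12\ln(L_n/L_1),\qquad \kappa=Dh .
$$
Throughout, $1\le k<n/2$, and $C$ denotes constants which depend {\it only on}
$\kappa$.

Let $\cN_k$ be the number of stationary points of $\chi^2$ of the form (1),
saddles included. A stationary point with a zero amplitude or with equal
exponents gives either $g=0$ or a curve already counted for a smaller $k$.
Let $\Phi(\alpha)$ be the minimum of $\chi^2$ over the amplitudes. It extends
smoothly to coinciding exponents (Sec.~3). Our results are as follows, the
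first being the main one.

\vspace{2mm}

\quad (i) {\it Suppose that $\|f-g_0\|\le\delta$ for some sum $g_0$ of
$k_0\ge0$ powers with exponents in $I$. Then for $k=k_0+r$, $r\ge0$,
$$
\E\cN_k\le\exp\left\{C\ln^2(2+\delta)-\tfrac17\,r^2\ln r\right\}, \eqno(2)
$$
where $r^2\ln r=0$ for $r=0$. Hence for all these fits together
$$
\sum_{k\ge k_0}\E\cN_k\le\exp\left\{C\ln^2(2+\delta)\right\}. \eqno(3)
$$
If $\kappa\to0$ at fixed $\delta$, the sum (3) is at most $1+o(1)$, uniformly in
all other parameters.}

\vspace{2mm}

\quad (ii) {\it Suppose that for any $k-1$ exponents from $I$ the linear fit
reproduces $f$ within $\delta_*$ in norm. Then}
$$
\E\max_{l}\max_{\alpha\in I^k}
\left|\frac{\partial\Phi}{\partial\alpha_l}\right|
\le\frac{C(1+\delta_*)^2}{Dk}. \eqno(4)
$$

\vspace{2mm}

\quad (iii) {\it Fix $f=\sum_{i=1}^k\mu_i(L/L_0)^{\lambda_i}$ with $\mu_i>0$
and distinct $\lambda_i$ inside $I$. Let $1\le p<k$ with $k-p$ even. Take
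$L_j=L_0e^{hs_j}$ with fixed $-1=s_1<\dots<s_n=1$, and
$\sigma_j=h^{k+p-1/2}$. As $h\to0$, with probability at least $1/2-o(1)$,
the function $\Phi$ has at least
$$
\binom{(k+p)/2-1}{p-1}
$$
strict local minima, counted up to permutations. In each of them the exponents
merge into $p$ groups. Up to $o(1)$ they share one value of $\Phi$, which has the
$\chi^2$ distribution with $n-k-p$ degrees of freedom.}

\vspace{2mm}

The hypothesis of (i) says only that the ansatz can describe the true
function with an error comparable to the noise. For an {\it arbitrary} $f$ we
can still count the acceptable fits. On the event $\sum\xi_j^2\le2n$, whose
complement is exponentially improbable, a fit with $\chi^2\le2n$ obeys
$\|g-f\|\le\sqrt{8n}$. Take for $k_0$ the least number of terms which makes this
possible. Then (3) bounds the mean number of such stationary points on this
event, for all $k$ together, by $\exp(C\ln^2n)$.

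We prove (i) in Secs.~3--5, discuss its sharpness in Sec.~6, and prove (ii) and
(iii) in Secs.~7 and 8.

\vspace{5mm}

3. Put $t=\ln(L/\sqrt{L_1L_n})\in[-h,h]$, and identify functions of $t$ with
the vectors of their values at the points $t_j$. Dividing $y_j$, $f(L_j)$ and
$\sigma_j$ by a common power of $L_j$, we make $I=[-D/2,D/2]$.

Let $x=(x_1,\dots,x_N)$ be a list of points of $I$, with repetitions allowed.
Denote by $e[x]$ the divided difference of $e^{zt}$ in $z$ at these points. Let
$V_x$ be the span of $e[x_1],e[x_1,x_2],\dots,e[x]$, and $P_x$ the orthogonal
projector on it. The space $V_x$ does not depend on the order of the list. By
Rolle's theorem its nonzero elements have at most $N-1$ real zeros. So for
$N\le n$ we have $\dim V_x=N$, the projector is smooth in $x$, and
$\Phi(\alpha)=\|(1-P_\alpha)y\|^2$. Newton's interpolation formula reads
$$
e^{zt}=q_x(z)\,e[x,z]\pmod{V_x},\qquad q_x(z)=\prod_i(z-x_i). \eqno(5)
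$$

For $x=(0,\dots,0)$, the space $V_x$ consists of the polynomials of degree less
than $N$. Let $\pi_0,\dots,\pi_{n-1}$ be the orthonormal polynomials in $t$, and
let $N!\,\rho_N$ be the least norm of a monic polynomial of degree $N$.
Multiplication by $t$ shows that $\rho_N\le h\rho_{N-1}/N$. Set
$$
B=e^{5\kappa/2},\qquad K=\kappa B^2,\qquad\gamma=e^{-\kappa^2/2}.
$$
We need three estimates for $N<n$. Their essential feature is that $B$, $K$ and
$\gamma$ do not depend on $N$.

\vspace{2mm}

\quad (a) {\it For $z\in I$,}
$$
B^{-1}\rho_N\le\dist(e[x,z],V_x)\le B\rho_N . \eqno(6)
$$

The Harish-Chandra--Itzykson--Zuber formula \cite{12} states that
$$
\det\big(e[x_1,\dots,x_i](\tau_j)\big)_{i,j\le N}
=\frac{\prod_{i<j}(\tau_j-\tau_i)}{\prod_{j<N}j!}\,Z(x;\tau), \eqno(7)
$$
where $Z(x;\tau)$ is the average of $\exp\sum_{i,j}x_i\tau_j|U_{ij}|^2$ over
unitary matrices $U$. Take $\tau_1<\dots<\tau_N$ in $[-h,h]$. By Cramer's rule,
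the function $u\in e[x,z]+V_x$ which vanishes at these points is
$$
u(t)=\frac{e^{zt}}{N!}\prod_j(t-\tau_j)\;
\frac{Z(x-z,0;\tau,t)}{Z(x-z;\tau)} .
$$
The numerator of the last fraction is the average of $Z(x-z;\tau')$, where
$\tau'$ is the ordered spectrum of the $N\times N$ corner of
$U\,{\rm diag}(\tau,t)\,U^*$. Both $\tau'$ and $\tau$ interlace the set
$(\tau,t)$, so $\sum|\tau_j'-\tau_j|\le2h$. Also
$|\partial\ln Z(x-z;\tau)/\partial\tau_j|\le D$. So for $|t|\le h$ the fraction
lies between $e^{-2\kappa}$ and $e^{2\kappa}$. Thus $u$ differs from
$\prod(t-\tau_j)/N!$ by a factor between $B^{-1}$ and $B$.

Choosing for $\tau$ the zeros of $\pi_N$, we get the upper bound. The element of
least norm in $e[x,z]+V_x$ is orthogonal to $V_x$. Its values must change sign
$N$ times, since otherwise an element of $V_x$ with the same sign changes would
have a positive product with it \cite{13}. So it is one of the functions $u$,
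which gives the lower bound.

\vspace{2mm}

\quad (b) {\it For $l\ge0$, whenever the indicated polynomials exist,}
$$
\|(1-P_x)\pi_{N-l}\|\le K^l/l!\,,\qquad\|P_x\pi_{N-1+l}\|\le K^l/l!\,.\eqno(8)
$$

Let $\hat x$ be the list $x$ without $x_i$. Let $\omega$ and $\omega'$ be the
unit vectors along $(1-P_{\hat x})e[x]$ and $(1-P_x)e[x,x_i]$. Since
$P_x=P_{\hat x}+\omega\otimes\omega$ and $\partial e[x]/\partial x_i=e[x,x_i]$,
$$
\frac{\partial P_x}{\partial x_i}
=c_i(\omega\otimes\omega'+\omega'\otimes\omega),\qquad
c_i=\frac{\dist(e[x,x_i],V_x)}{\dist(e[x],V_{\hat x})}\le\frac{B^2h}{N}.
\eqno(9)
$$
In particular $\sum|x_i|c_i\le K$. Fix $j$, and for $0\le s\le1$ put
$\epsilon_N(s)=\max_{x\in I^N}\|(1-P_{sx})\pi_j\|$. At the point $sx$ we have
$$
|\langle\omega,\pi_j\rangle|\le\epsilon_{N-1}(s),\qquad
|\langle\omega',\pi_j\rangle|\le\|(1-P_{sx})\pi_j\| .
$$
For $N>j$ we have $\epsilon_N(0)=0$, so differentiation of
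$\|(1-P_{sx})\pi_j\|^2$ gives $\epsilon_N(s)\le K\int_0^s\epsilon_{N-1}$.
Induction from $\epsilon_j\le1$ proves the first inequality.

Likewise put $\epsilon_N'(s)=\max_x\|P_{sx}\pi_j\|$. Now
$|\langle\omega,\pi_j\rangle|\le\|P_{sx}\pi_j\|$ and
$|\langle\omega',\pi_j\rangle|\le\epsilon'_{N+1}(s)$, so
$\epsilon'_N(s)\le K\int_0^s\epsilon'_{N+1}$ for $N\le j$. Downward induction
from $\epsilon'_{j+1}\le1$ proves the second inequality.

\vspace{2mm}

\quad (c) {\it If $x,x'$ have the same length $N$, the product of the cosines of
the principal angles between $V_x$ and $V_{x'}$ is at least $\gamma$.}

Put $H(x,x')=\det\langle e[x_1,\dots,x_i],e[x'_1,\dots,x'_j]\rangle$. By the
Cauchy--Binet formula and (7), $H$ is positive and is symmetric within each
list. For four lists of length $N$ define
$$
S(x,x';z,z')=\ln\frac{H(x,z)H(x',z')}{H(x,z')H(x',z)} .
$$
The product of cosines equals $\exp\{-S(x,x';x,x')/2\}$. Place $x_i$ and $x_j'$
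last in their lists. The Desnanot--Jacobi identity for determinants gives
$$
\frac{\partial^2\ln H}{\partial x_i\,\partial x_j'}
=\frac{H\big((x,x_i),(x',x_j')\big)\,H(\hat x,\hat x')}{H(x,x')^2}>0. \eqno(10)
$$
Let $\pm$ denote the lists with all entries equal to $\pm D/2$. By (10), the
ratios $H(x,z)/H(x,-)$ and $H(x,+)/H(x,z)$ increase in each $x_i$. Hence
$$
|S(x,x';-,z)|+|S(x,x';z,+)|\le S(-,+;-,z)+S(-,+;z,+)=S(-,+;-,+).
$$
On the other hand,
$$
S(x,x';z,z')=S(x,x';-,z')-S(x,x';-,z)=S(x,x';z,+)-S(x,x';z',+).
$$
The half-sum of these two expressions is therefore at most $S(-,+;-,+)$.

Finally, let all $x_i=s$ and all $x'_j=s'$. Summing (10) over $i,j$ gives
$\partial_s\partial_{s'}\ln H=N^2\tilde\rho_N^2/\tilde\rho_{N-1}^2\le h^2$, where
$\tilde\rho_N$ is defined with the weights $e^{(s+s')t_j}/\sigma_j^2$. So
$S(-,+;-,+)\le D^2h^2$, which proves (c).

\vspace{5mm}

4. We count the stationary points by the Kac--Rice formula. A similar averaging
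over Gaussian data was used for rank-one approximation of tensors in \cite{14}.

Let $A_i(\alpha)$ be the optimal amplitudes and $\eta=(1-P_\alpha)y$ the
residual. The stationarity conditions are
$$
G_i(\alpha)\equiv\langle\eta,te^{\alpha_it}\rangle=\langle y,\psi_i\rangle=0,
\qquad\psi_i=(1-P_\alpha)\,te^{\alpha_it}.
$$
Let $\Gamma^0$ and $\Gamma$ be the Gram matrices of the vectors $e^{\alpha_it}$
and $\psi_i$, and let $Q$ be the projector on the $2k$-dimensional space
$V_{\alpha,\alpha}$. At a zero of $G$ we have $\eta=(1-Q)y$ and
$\partial\eta/\partial\alpha_j=-A_j\psi_j$, so
$$
\partial G_i/\partial\alpha_j=b_i\delta_{ij}-\Gamma_{ij}A_j,\qquad
b_i=\langle(1-Q)y,t^2e^{\alpha_it}\rangle .
$$
The pairs $(\alpha,y)$ with distinct $\alpha_i$ and $G=0$ form an $n$-dimensional
manifold. By Sard's theorem, for almost every $y$ all zeros are nondegenerate.
By a count of dimensions, they also have all $A_i\ne0$ and avoid the boundary
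of $I^k$.

The Kac--Rice formula (\cite{15}, Theorem 6.2) then gives their mean density. It
is the probability density of $G$ at zero, multiplied by the conditional mean of
$|\det\partial G/\partial\alpha|$. The vectors $A$, $G$, $b$ are independent,
since they involve projections of $y$ on orthogonal subspaces. Thus, with
$g=\sum A_ie^{\alpha_it}$,
$$
\E\cN_k=\frac1{k!}\int\frac{d\alpha\,dA}{(2\pi)^k}
\left(\frac{\det\Gamma^0}{\det\Gamma}\right)^{1/2}e^{-\|Q(g-f)\|^2/2}\,
\E\big|\det(b_i\delta_{ij}-\Gamma_{ij}A_j)\big| . \eqno(11)
$$

Expand the determinant in the principal minors $\Gamma_J$:
$$
\big|\det(b_i\delta_{ij}-\Gamma_{ij}A_j)\big|
\le\sum_{J}\det\Gamma_J\prod_{j\in J}|A_j|\prod_{i\notin J}|b_i| .
$$
By symmetry we may take $J=\{m+1,\dots,k\}$, with the factor $\binom km$. Fix
$\alpha_1,\dots,\alpha_m$ and let the remaining parameters vary. Then $g$ covers
$(k-m)!$ times a surface $\Sigma$ of dimension $N=2k-m$. Its volume element is
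$$
d\Sigma=(\det\Gamma^0\det\Gamma_J)^{1/2}\prod_{j\in J}|A_j|\;dA\,d\alpha_J .
$$
What remains of the determinants in (11) is
$(\det\Gamma_J/\det\Gamma)^{1/2}\prod_{i\le m}|b_i|$.

The quantity $(\det\Gamma/\det\Gamma_J)^{1/2}$ is the product over $i\le m$ of the
distances $d_i$ from $te^{\alpha_it}$ to $V_x$, where
$x=(\alpha,\alpha_{i+1},\dots,\alpha_k)$. Differentiate (5) at $z=\alpha_i$, once
for this list and twice for the list $(\alpha,\alpha)$. With (6), we get
$$
d_i\ge B^{-1}\rho_{2k-i}\,|q_\alpha'(\alpha_i)|\prod_{j>i}|\alpha_i-\alpha_j|,
\qquad |b_i|\le2B\rho_{2k}\,q_\alpha'(\alpha_i)^2\,|\zeta_i| . \eqno(12)
$$
Here $\zeta_i$ is the product of $y$ with a unit vector orthogonal to
$V_{\alpha,\alpha}$. It is Gaussian with unit variance, and its mean is bounded in
modulus by
$$
F=\|(1-Q)f\| .
$$
All small differences of exponents cancel from the denominator:
$$
\frac{|b_i|}{d_i}\le2B^2\frac{\rho_{2k}}{\rho_{2k-i}}
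\prod_{j<i}|\alpha_i-\alpha_j|\,|\zeta_i|\le2B^2D^{i-1}(h/k)^i|\zeta_i| .
$$
H\"older's inequality gives $\E\prod_{i\le m}|\zeta_i|\le(F+\sqrt m)^m$.
Integration over $\alpha_1,\dots,\alpha_m$ gives a factor $D^m$. Since
$2<\sqrt{2\pi}$, we arrive at
$$
\E\cN_k\le\sum_{m=0}^k\frac{B^{2m}}{m!}\left(\frac\kappa k\right)^{m(m+1)/2}
\sup_{\Sigma}\int_\Sigma\frac{d\Sigma}{(2\pi)^{N/2}}\,
e^{-\|Q(g-f)\|^2/2}(F+\sqrt m)^m . \eqno(13)
$$

\vspace{5mm}

5. The projector $Q$ in (13) varies along $\Sigma$, and we cannot afford to lose
a constant factor in each of the $N$ directions. Eq.~(8) shows that only a
few directions are appreciably affected.

Let $\alpha^0$ be the list of exponents of $g_0$. Let $\Pi$ be the projector on
$V_{\alpha,\alpha^0}$, which has dimension $N_0=2k-r$ and contains $g-g_0$. Call
the polynomials $\pi_{N_0-a}$ ($a\ge1$) low, and $\pi_{N_0-1+l}$ ($l\ge1$) high.
Put
$$
\theta_l=\min(1,K^l/l!)^{1/2},\qquad\Theta=\sum_{l\ge1}\theta_l .
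$$
By (8), the norms of $(1-\Pi)\pi_{N_0-a}$ and $(1-Q)\pi_{N_0-a}$ are at most
$\theta_a^2$; for the latter use a sublist of $(\alpha,\alpha)$ of length $N_0$.
The norm of $\Pi\pi_{N_0-1+l}$ is at most $\theta_l^2$. Since the polynomials are
orthogonal, it follows that
$$
|\langle\pi_{N_0-a},\Pi\pi_{N_0-1+l}\rangle|
\le\min(\theta_a^2,\theta_l^2)\le\theta_a\theta_l . \eqno(14)
$$

Write $g-f=w+w'$, where $w=Q(g-f)$ and $\|w'\|=F$. Let $w_a$ be the low
coordinates of $w$, and $w^+$ its high part. Define
$$
X=\delta+\|w^+\|+\sum_a\theta_a|w_a|,\qquad
Y^2=\|w^+\|^2+\sum_a\frac{\theta_aw_a^2}{1+\theta_a}
=\|w\|^2-\sum_a\frac{w_a^2}{1+\theta_a}.
$$
The Cauchy inequality gives $X^2\le2(1+\Theta)(\delta^2+Y^2)$.

Extend the list $(\alpha,\alpha^0)$ to length $2k$ and apply (c) to it and to
$(\alpha,\alpha)$. Two spaces of equal dimension have the same largest principal
angle as their orthogonal complements, so $\gamma F\le\|(1-\Pi)w'\|$. Also
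$(1-\Pi)w'=(1-\Pi)(g_0-f-w)$. Therefore
$$
F\le X/\gamma .
$$
Consider the coordinates $v_a=\langle g-f,\pi_{N_0-a}\rangle$ and
$u_l=\langle g-g_0,\pi_{N_0-1+l}\rangle$. We have
$u_l=\langle w+w'+f-g_0,\Pi\pi_{N_0-1+l}\rangle$. Using (14), we find
$$
|v_a|\le|w_a|+\theta_aX/\gamma,\qquad
|u_l|\le\theta_l(X+F)\le2\theta_lX/\gamma .
$$
Take any $M\ge M_0\equiv2(1+\Theta)(5+\Theta)/\gamma^2$. The Cauchy inequality gives
$$
\frac{v_a^2}{1+(1+M)\theta_a}\le\frac{w_a^2}{1+\theta_a}
+\frac{\theta_aX^2}{M\gamma^2}.
$$
Adding the estimates, we obtain
$$
\begin{aligned}
\sum_a\frac{v_a^2}{1+(1+M)\theta_a}+\sum_l\frac{u_l^2}{2^lM\theta_l^2}+\frac{F^2}M
&\le\|w\|^2-Y^2+\frac{(5+\Theta)X^2}{M\gamma^2}\\
&\le\|w\|^2+\frac{M_0\delta^2}M .
\end{aligned} \eqno(15)
$$
So the exponential in (13) is dominated by a Gaussian function of fixed
coordinates.

Now project $\Sigma$ on the polynomials of degree less than $N$. Each tangent
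space of $\Sigma$ is some $V_x$ with a list of length $N$. The difference of two
points of $\Sigma$ also lies in such a space, since they share $m$ exponents. By
(c), the projection is one-to-one and its Jacobian is at least $\gamma$.

Up to constant shifts, the coordinates of the projection are some of the $v_a$,
together with $u_1,\dots,u_j$, where $j=\max(r-m,0)$. Drop the other coordinates
from (15) and integrate over all of ${\mathbb R}^N$. Since
$e^{-F^2/2M}(F+\sqrt m)^m\le[\sqrt m(1+\sqrt M)]^m$, we get the explicit bound
$$
\E\cN_k\le\frac{e^{M_0\delta^2/2M}}\gamma
\prod_{a\ge1}\big[1+(1+M)\theta_a\big]^{1/2}
\sum_{m=0}^k\Lambda_m\,\Omega_{\max(r-m,0)}, \eqno(16)
$$
where $\Lambda_0=\Omega_0=1$ and
$$
\Lambda_m=\frac{[B^2\sqrt m(1+\sqrt M)]^m}{m!}
\left(\frac\kappa k\right)^{m(m+1)/2},\qquad
\Omega_j=\prod_{l=1}^j(2^lM)^{1/2}\theta_l .
$$

Choose $M=M_0(1+\delta^2)$. Since $\theta_a\le C2^{-a}$, the factor before the sum
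in (16) is at most $\exp(C\ln^2M)$. Put $\ell=m+j=\max(m,r)\le k$, and use
$M^{\ell/2}\le\exp(\ell^2+\ln^2M)$. Then
$$
\begin{aligned}
\ln(\Lambda_m\Omega_j)&\le\ln^2M+C\ell^2-\tfrac12m^2\ln k-\tfrac14j^2\ln j\\
&\le\ln^2M+C\ell^2-\tfrac16\ell^2\ln\ell .
\end{aligned}
$$
In the last step we used $j^2\ln j\ge j^2\ln\ell-\ell^2$ and
$m^2/2+j^2/4\ge\ell^2/6$. There are $r+1$ terms with $\ell=r$ and at most one for
each larger $\ell$. Summation gives (2), and hence (3).

For $\kappa\to0$ choose instead $M=\kappa^{-1/4}$. Then $\Theta=O(\kappa^{1/2})$,
$M_0\to10$, and the factor before the sum in (16) tends to unity. Further,
$\Lambda_m\le(c\kappa^{7/8})^m$ and $\Omega_j\le(c\kappa^{3/8})^j$ with an absolute
constant $c$. The sum over both $m$ and $r$ is then at most
$$
\sum_{m\ge0}(m+1)(c\kappa^{7/8})^m\sum_{j\ge0}(c\kappa^{3/8})^j=1+o(1).
$$
This completes the proof of (i).

\vspace{5mm}

6. Let us see to what extent (i) can be improved.

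\noindent
\quad (a) The limiting value 1 is exact. Let $f$ be of the form (1) with exponents
inside $I$, and scale all $\sigma_j$ to zero. By the implicit function theorem, a
minimum near $f$ exists with probability tending to one.

\noindent
\quad (b) Some dependence on $\delta$ is unavoidable. One can choose $f$ so that
$\langle f,e^{\alpha t}\rangle$ has $n-1$ simple zeros inside $I$. For $k=1$ and
small noise there is a minimum between each two neighboring zeros.

\noindent
\quad (c) The order $r^2\ln r$ is exact. Take $f=0$ (so that $r=k$), equidistant
$t_j$, equal $\sigma_j$, and $n\ge4k$. Write $A=R\hat A$ with $R=\|P_\alpha y\|$.
Then $R$, $\hat A$ and $b$ are independent. The determinant in (11) is a polynomial
in $R$ with leading coefficient $\pm\det\Gamma\prod\hat A_i$.

The modulus of a monic polynomial of degree $k$ has integral at least $4^{-k}$ over
$[1,2]$. The density of $R$ on this interval is at least $e^{-Ck^2}$, and
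$\E R^k\le e^{Ck^2}$. So the mean modulus of the determinant is at least
$e^{-Ck^2}\det\Gamma\;\E\prod|A_i|$.

The standard deviation of $A_i$ is the inverse distance from $e^{\alpha_it}$ to the
span of the other exponentials. By (5) and (6) it is at least
$(B\rho_{k-1}|q'_\alpha(\alpha_i)|)^{-1}$. Apply Jensen's inequality,
$\E\prod|A_i|\ge\exp\sum\E\ln|A_i|$, and then (12) with $m=k$. We get
$$
\E\cN_k\ge e^{-Ck^2}\prod_{i=1}^k\frac{\rho_{2k-i}}{\rho_{k-1}}
\int_{I^k}\prod_{i<j}|\alpha_i-\alpha_j|\,d\alpha
\ge\exp\left\{-\tfrac12k^2\ln k-Ck^2\right\}.
$$
In the last step the integral is at least $e^{-Ck^2}$, as is seen from nearly
equidistant $\alpha_i$. We also used the recurrence coefficients of the discrete
Chebyshev polynomials:
$$
\frac{\rho_j^2}{\rho_{j-1}^2}=\frac{h^2(n^2-j^2)}{(n-1)^2(4j^2-1)}
\ge\frac{h^2}{9j^2},\qquad j\le n/2 .
$$

\vspace{5mm}

7. We turn to (ii). Eq.~(9) gives
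$\partial\Phi/\partial\alpha_l=-2c_l\langle y,\omega\rangle\langle y,\omega'\rangle$.
Both unit vectors are orthogonal to a space $V_x$ of dimension $k-1$, so their
products with $f$ are at most $\delta_*$ in modulus. Both also belong to a space
$V_x$ of dimension $k+1$. By (8), their coordinates along $\pi_{k-1-j}$ and
$\pi_{k+j}$ are at most $K^j/j!$ in modulus, for $j\ge0$.

The coordinates of $y-f$ are standard Gaussian variables. So
$|\langle y,\omega\rangle|$ and $|\langle y,\omega'\rangle|$ are bounded, for all
$\alpha$ and $l$, by one random variable with root mean square at most
$\delta_*+2e^K$. The left side of (4) is thus at most
$2K(\delta_*+2e^K)^2/(Dk)$, which proves (ii).

The hypothesis of (ii) is the premise of \cite{3}, and it does hold for long fits.
If $f=\int_Ie^{\lambda t}d\mu(\lambda)$, Eqs.~(5) and (6) allow
$\delta_*=B\rho_0|\mu|(I)\,\kappa^{k-1}/(k-1)!$.

\vspace{5mm}

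8. The minima in (iii) come from the classical quadratures with multiple nodes of
Tur\'an, Chakalov and Popoviciu \cite{16}. Let $\mu$ be the measure with masses
$\mu_i$ at $\lambda_i$, and let $N=k+p$. Choose positive odd integers
$m_1,\dots,m_p$ with sum $k$. The binomial coefficient in (iii) is the number of
such choices. We construct a minimum whose ordered multiplicities are
$m_1,\dots,m_p$.

\vspace{2mm}

\quad (a) We first recall the quadrature. Minimize $\int q\,d\mu$, where
$q(\lambda)=\prod(\lambda-\beta_i)^{m_i+1}$, over $\beta_1\ge\dots\ge\beta_p$. The
minimum is attained in the convex hull of the $\lambda_i$, since moving a node to
this hull lowers the integral.

The minimizing nodes are distinct. Otherwise split a group at a point $c$ into two
parts of degrees $n_1,n_2$, placed at $c+\epsilon/n_1$ and $c-\epsilon/n_2$. The
integral changes by
$$
-\frac{\epsilon^2}2\left(\frac1{n_1}+\frac1{n_2}\right)
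\int\frac{q\,d\mu}{(\lambda-c)^2}+O(\epsilon^3),
$$
which is negative because $\mu$ has more than $p$ support points. So the minimum is
interior, and $\int q\,d\mu/(\lambda-\beta_i)=0$ for each $i$.

Integrate the Hermite interpolation formula with $m_i+1$ conditions at $\beta_i$.
This gives a quadrature which is exact for degrees less than $N$. Applying it to
$q/(\lambda-\beta_i)$ shows that the weight of the $m_i$-th derivative vanishes:
$$
\sum_{i=1}^p\sum_{j<m_i}A_{ij}\frac{d^j\beta_i^l}{d\beta_i^j}=\int\lambda^ld\mu,
\qquad0\le l<N. \eqno(17)
$$
Applying it to $q/(\lambda-\beta_i)^2$ shows that $A_{i,m_i-1}>0$. The Jacobian of
(17) in the $N$ unknowns $A_{ij},\beta_i$ is nonsingular. Indeed, a linear relation
among its rows would give a polynomial of degree less than $N$ with a zero of order
$m_i+1$ at each $\beta_i$.

\vspace{2mm}

\quad (b) Next we pass to the noisy data. Use the unweighted product $(u,v)$ and
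norm $|u|$, and put $t=hs$, $\sigma=h^{N-1/2}$. Let $\phi_l$ be the orthonormal
polynomials in $s$, normalized by $\varkappa_l=(s^l,\phi_l)/l!>0$. Fix a realization
of the noise with $(\xi,\phi_N)<0$. This event has probability $1/2$, and it is
enough to construct the minimum for all small $h$.

Let $(A,\beta)$ vary near the solution of (17), and put
$g=\sum A_{ij}t^je^{\beta_it}$. Let the lists $x$ and $x^+$ contain $\beta_i$ with
multiplicities $m_i$ and $m_i+1$. As $h\to0$, the space $V_{x^+}$ tends to the span
of $\phi_0,\dots,\phi_{N-1}$, and (5) gives $|(1-P_{x^+})f|=O(h^N)$. Hence,
uniformly in $\beta$,
$$
\eta\equiv(1-P_{x^+})y=\sigma\Big[\sum_{l\ge N}(\xi,\phi_l)\phi_l+o(1)\Big].
\eqno(18)
$$
For small $h$, the equation $g=P_{x^+}y$ is equivalent to
$$
(g,\phi_l)/(\varkappa_lh^l)=(y-\eta,\phi_l)/(\varkappa_lh^l),\qquad l<N .
$$
Since $\sigma/h^l\to0$, this system tends uniformly to (17). By Brouwer's theorem it
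has a solution which tends to that of (17). For this solution $y-g=\eta$. By (5) and
(18), uniformly for $z\in I$,
$$
T(z)\equiv(\eta,e^{zt})=q_{x^+}(z)\,\sigma h^N\big[\varkappa_N(\xi,\phi_N)+o(1)\big].
\eqno(19)
$$
The bracket is analytic in $z$, and it is negative for small $h$.

\vspace{2mm}

\quad (c) It remains to show that $x$ is a minimum. Let $x'$ be close to $x$, with a
group of $m_i$ entries near each $\beta_i$. The best fit $g'=P_{x'}y$ is a sum, over
the groups, of the divided differences of $a_i(z)e^{zt}$. Here $a_i$ is a polynomial
of degree less than $m_i$, which depends continuously on $x'$. For $x'=x$ we have
$g'=g$ and $a_i(\beta_i)=(m_i-1)!\,A_{i,m_i-1}>0$.

The mean value theorem for divided differences gives
$$
(\eta,g')=\sum_i\frac{(a_iT)^{(m_i-1)}(z_i)}{(m_i-1)!}
$$
with $z_i$ near $\beta_i$. By (19), $a_iT$ is $(z-\beta_i)^{m_i+1}$ times a negative
function near $\beta_i$. Its derivative of order $m_i-1$ is then $(z-\beta_i)^2$
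times a negative function. So $(\eta,g')\le0$, while $(\eta,g)=0$, and
$$
|y-g'|^2=|\eta|^2+|g-g'|^2-2(\eta,g')\ge|\eta|^2+|g-g'|^2 .
$$
Here $g'\ne g$ unless $x'=x$, because all $A_{i,m_i-1}\ne0$ and $2k<n$. Thus $x$ is a
strict local minimum of $\Phi$. By (18) its value is
$\sum_{l\ge N}(\xi,\phi_l)^2+o(1)$. This proves (iii).

\vspace{5mm}

9. We end with some comments on the original dispute.

\noindent
\quad (a) An adequate fit (1) is not a spin glass. Adding terms does not multiply
its minima. By (2) it destroys them: with many redundant terms, there is most
probably no stationary point of the form (1) at all. This proves, for sums of
powers, the picture suggested in \cite{10}.

\noindent
\quad (b) The warning of \cite{3} nevertheless stands. By (4), with $\delta_*$ of
order unity, any one exponent can be carried across the whole of $I$ at a mean cost
$O(1/k)$ in $\chi^2$. A program with a finite tolerance may therefore stop near its
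starting point, although there is no minimum there.

\noindent
\quad (c) The count (i) cannot be extended to merged exponents. For $k=3p$ the number
in (iii) is at least $4^{p-1}/\sqrt p$, although $\delta=0$ and
$\E\cN_k\le1+o(1)$ for the same data. These minima contain terms $L^\beta\ln^jL$,
which (1) approaches only as the amplitudes diverge.

\noindent
\quad (d) We assumed independent Gaussian errors of known size. The constants in (16)
were not optimized and grow very rapidly with $\kappa$, so (16) is not meant as a
numerical test of a particular published fit. Our results concern the fit (1)
discussed in \cite{3}. They do not cover the two-variable ansatz of \cite{4} and do
not decide the value of $\nu$.

\end{document}
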